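\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Angular derivatives and Lipschitz envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a euclidean criterion for the existence of an angular derivative,
with no assumption on the boundary. It asks that an area integral converge
and that the Lipschitz envelopes of the boundary have finite $H^{1/2}$
energy. If it holds, every horizontal stretch of the domain has an angular
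derivative; if it fails, at most one does. For the two sides of a Jordan
curve it is necessary and sufficient without exception. The exceptional case
does occur, and deciding it in general would determine the exact half-plane
capacity of every hull.
\end{abstract}

\section{Introduction and results}

Let $S=\{z\colon|\Im z|<\pi/2\}$, and let $\Omega\ne\bbC$ be a simply
connected domain that contains all large real numbers. Fix a conformal map
$F=U+iV$ of $\Omega$ onto $S$ with $U(x)\to+\infty$ as $x\to+\infty$. We say
that $\Omega$ has an {\it angular derivative} if, in every substrip
$|\Im z|\le\pi/2-\delta$, the points with large real part belong to $\Omega$
and $F(z)-z$ has a real limit as $\Re z\to+\infty$. The choice of $F$ plays no
role. After exponentiating, this is the usual notion of a finite nonzero
angular derivative at a boundary point. The {\it angular derivative problem},
which goes back to Ahlfors \cite{A}, asks for euclidean conditions on
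$\partial\Omega$ that are equivalent to this property; see
\cite[Chapter~V]{GM} and \cite{BK}.

Fix $M>0$. The {\it envelopes} of $\Omega$ are the $M$-Lipschitz functions
\[
  h_\pm(x)=\inf\{|\Im w|+M|x-\Re w|\colon w\notin\Omega,\ \pm\Im w\ge0\}.
\]
We call $\Omega$ a {\it strip domain} if $h_\pm(x)\to\pi/2$ as $x\to+\infty$.
This says that $\Omega-t\to S$ in the sense of Carath\'eodory, and by the
kernel theorem it is necessary for an angular derivative. Put
$\theta=h_++h_-$ and
\[
  W(s,t)=\sum_\pm\int_s^t\int_0^1\frac{|h_\pm(x+u)-h_\pm(x)|^2}{u^2}\,du\,dx .
\]
Our condition is
\begin{equation}\tag{G}
  h_\pm\to\frac\pi2,\qquad W(0,\infty)<\infty,\qquad
  \int^\infty\Big(\frac1{\theta(x)}-\frac1\pi\Big)dx\ \text{ converges}.
\end{equation}
The last integral need not converge absolutely. For $\tau>0$, let
$\Omega_\tau=\{\tau x+iy\colon x+iy\in\Omega\}$ be the horizontal stretch of
$\Omega$.

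\begin{thm}\label{T1}
If $\Omega$ satisfies \textup{(G)}, then $\Omega_\tau$ has an angular
derivative for every $\tau>0$. Otherwise $\Omega_\tau$ has an angular
derivative for at most one $\tau$.
\end{thm}

In particular, (G) does not depend on $M$, and it is the weakest sufficient
condition that is invariant under stretching. The theorem does not decide the
one possible exceptional value of $\tau$. In the following two situations
there is no exception. Let $\Theta(x)\le\infty$ be the length of the component
of $\Omega\cap\{\Re z=x\}$ that contains $x$.

\begin{thm}\label{T2}
\textup{(a)} Suppose that $\int^t(1/\Theta-1/\pi)\,dx$ does not tend to
$-\infty$ as $t\to\infty$. Then $\Omega$ has an angular derivative if and only
if it satisfies \textup{(G)}.

\textup{(b)} Let $G_1,G_2\subset\bbC\setminus\{0\}$ be disjoint simply
connected domains, such as the two sides of a Jordan curve through $0$ and
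$\infty$. Suppose that $G_1$ and $-G_2$ contain all large real numbers. Then
$\log G_1$ and $\log(-G_2)$ both have angular derivatives if and only if both
satisfy \textup{(G)}.
\end{thm}

For example, let $1<a<2$ and $b>a-1$, and let the boundary of $\Omega$ be
given for large $x$ by $y=-\pi/2$ and $y=\pi/2+x^{-b}\sin x^a$. Part (a)
applies by the convexity of $1/\Theta$, and $W(0,\infty)$ is finite exactly
when $\int^\infty x^{a-1-2b}dx$ is. So the angular derivative exists if and
only if $b>a/2$.

The exceptional case contains a conformal problem. A {\it hull} is a bounded
set $A$ in the upper half-plane $\bbH$ such that $\bbH\setminus A$ is a simply
connected domain. Its half-plane capacity is the coefficient in the expansion
$g_A(z)=z+\hcap(A)/z+\cdots$ of the conformal map
$g_A\colon\bbH\setminus A\to\bbH$ at infinity. Let
\[
  r_n=\frac1{4\sqrt n},\qquad B(x)=\sum_{n\ge1}\frac{\pi r_n^2}{(x-n)^2+\pi^2}.
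\]
For a hull $A$ in the unit disc $\bbD$ and for $c>0$, let $\Omega(A,c)$ be the
translate by $-i\pi/2$ of
\[
  \{x+iy\colon 0<y<\pi+cB(x)\}\setminus\bigcup_{n\ge1}(n+r_nA).
\]

\begin{thm}\label{T3}
The domain $\Omega(A,c)$ has an angular derivative if and only if
$c=\hcap(A)$. If $A$ is a vertical slit, it does not satisfy \textup{(G)}.
\end{thm}

Thus no condition invariant under stretching is necessary and sufficient for
all domains. Any criterion that covers the exceptional case has to determine
$\hcap(A)$ exactly, and not merely up to constants.

The idea behind Theorems \ref{T1} and \ref{T2} comes from Rohde and Wong
\cite{RoW}. They showed that $\hcap(A)$ is comparable to the area under the
least Lipschitz majorant of $A$, because fattening a hull changes its capacity
by a bounded factor only. Our boundaries lie on both sides of the edges of
$S$, so the area has no sign. We show that the horizontal part of the
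Dirichlet integral of $V$ still survives fattening, and that it is comparable
to $W$. Write
\[
  D(s,t)=\{x+iy\colon s<x<t,\ -h_-(x)<y<h_+(x)\},\qquad
  E(s,t)=\iint_{D(s,t)}V_x^2 .
\]
Here and below, $o(1)$ tends to zero as $s\to\infty$, uniformly in $t>s$.

\begin{thm}\label{T4}
There is a constant $C$, depending only on $M$, such that every strip domain
satisfies
\begin{gather}
  C^{-1}W(s,t)-o(1)\le E(s,t)\le C\,W(s,t)+o(1),\label{comp}\\
  \Big|U(t)-U(s)-\pi\int_s^t\frac{dx}{\theta(x)}\Big|\le C\,W(s,t)+o(1).
  \label{dist}
\end{gather}
\end{thm}

Jenkins and Oikawa \cite{JO} and Rodin and Warschawski \cite{RW1}
characterized the angular derivative by extremal length, and Betsakos and
Karamanlis \cite{BK} did so by other conformal invariants. The euclidean
criteria known to us are of two kinds. Warschawski \cite{W} treated smooth
boundaries with $\int^\infty(h_\pm')^2dx<\infty$. Burdzy \cite{B}, Sastry
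\cite{S} and Marshall \cite{M} assumed that the inward excess
$\max(\pi/2-h_\pm,0)$ is integrable. Their result is that an angular
derivative then exists exactly when $|h_\pm-\pi/2|$ is integrable; see also
\cite{C,G} for the Lipschitz case. Both sufficient conditions are invariant
under stretching, so both imply (G). The example above satisfies (G), but
neither of them, when $a/2<b\le\min(1,a-\frac12)$.

\begin{remark}
Splitting the Dirichlet integral into horizontal and vertical parts goes back
to \cite{A,W}. The closest relative of Theorem~\ref{T4} that we know is
\cite{RW2}, where Rodin and Warschawski characterize the domains bounded by
two graphs for which Ahlfors's distortion formula is asymptotically exact. The
$H^{1/2}$ seminorm is also familiar as the second variation of the Dirichlet
integral under smooth perturbations of the boundary. Here it applies to
arbitrary boundaries, through their envelopes.
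\end{remark}

\section{Proofs}

Let $\Omega$ be a strip domain. Constants, including those implied by
$\lesssim$, depend only on $M$ unless we say otherwise. We use three classical
facts.

\begin{itemize}
\item {\it Ostrowski's theorem} (see \cite{JO,RW1,GM}). In every substrip,
$V(z)-\Im z\to0$ and $F'(z)\to1$ as $\Re z\to+\infty$. Hence $\Omega$ has an
angular derivative if and only if $U(t)-t$ converges.

\item {\it Koebe's one-quarter theorem}, applied to $F^{-1}$. If $V(z)\ge0$,
then
\begin{equation}\label{koebe}
  \frac\pi2-V(z)\le4|F'(z)|\dist(z,\partial\Omega).
\end{equation}

\item {\it Beurling's estimate} (see \cite[Section~3.8]{L}). If
$\Phi\colon\Omega\to\bbD$ is conformal, $|\Phi(z_0)|\le1/2$, and
$K\subset\Omega$ is connected, then
$\diam\Phi(K)\lesssim(\diam K/\dist(z_0,\partial\Omega))^{1/2}$.
\end{itemize}

Put $m(x)=\Re F'(x)=U'(x)$. Choose $x_0$ so that $1\le h_\pm\le2$ and
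$|m-1|\le1/10$ on $[x_0,\infty)$, and let $D=D(x_0,\infty)$. All statements
below concern points with sufficiently large real part.

\begin{prop}\label{P1}
The map $F$ extends continuously from $D$ to its envelopes, and
$F(x+iy)-U(x)-iy\to0$ as $x\to\infty$, uniformly for $x+iy\in\overline D$.
\end{prop}

\begin{proof}
The map $\Phi_x=\tanh((F-U(x))/2)$ sends $\Omega$ onto $\bbD$, and
$\Phi_x(x)\to0$. Two points of $D$ at distance $r$ can be joined in $D$ by a
path of diameter $\lesssim r$. By Beurling's estimate, the maps $\Phi_x$ are
therefore uniformly H\"older continuous on $D$. By Ostrowski's theorem,
$\Phi_x(x+iy)\to\tanh(iy/2)$ locally uniformly in $|y|<\pi/2$. Equicontinuity
makes the convergence uniform up to the envelopes. The limits stay away from
$\pm1$, so we may invert $\tanh$.
\end{proof}

We describe the upper envelope $h=h_+$; the lower one is treated in the same
way. Call $x$ a {\it contact point} if $x+ih(x)\notin\Omega$, and call the
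components of the remaining open set {\it gaps}. The infimum defining $h(x)$
is attained at a point of the graph of $h$ over a contact point. So on a gap
$I=(a,b)$,
\[
  h(x)=\min\{h(a)+M(x-a),\ h(b)+M(b-x)\}.
\]
In particular, $h$ has slope $M$ on the left half of $I$ or slope $-M$ on the
right half. It follows that $|I|\to0$ as $I$ tends to infinity, and that
\begin{equation}\label{gaps}
  \sum_{I\subset(s,t)}|I|^2\lesssim W(s,t).
\end{equation}
Let $g_\pm(x)=\pi/2\mp V(x\pm ih_\pm(x))\ge0$. By Proposition~\ref{P1},
$g_\pm(x)\to0$, and $g_\pm$ vanishes at the contact points of $h_\pm$. We
write $g=g_+$.

Since $F'=V_y+iV_x$, the quantity $E$ controls only the imaginary part of
$F'$. The next proposition recovers the real part.

\begin{prop}\label{P2}
For $s<t$,
\[
  \iint_{D(s,t)}|F'(x+iy)-m(x)|^2\,dx\,dy+\int_s^t m'(x)^2dx\lesssim E(s-1,t+1).
\]
\end{prop}

\begin{proof}
Let $d(z)=\dist(z,\partial D)$. The function $V_x$ is harmonic and
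$|F''|=|\nabla V_x|$. Hence $d(z)^2|F''(z)|^2$ is bounded by a constant times
the mean of $V_x^2$ over the disc of radius $d(z)/2$ about $z$. Fubini's
theorem gives
\[
  \iint_{D(s,t)}d^2|F''|^2+\int_s^t|F''(x)|^2dx\lesssim E(s-1,t+1).
\]
This bounds the integral of $(m')^2$. On each vertical line, Hardy's
inequality gives
\[
  \int_0^{h(x)}|V_y(x+iy)-m(x)|^2dy\le4\int_0^{h(x)}(h(x)-y)^2|F''(x+iy)|^2dy,
\]
and here $h(x)-y\lesssim d(x+iy)$. Integrate in $x$, and do the same below the
real axis.
\end{proof}

For a gap $I$, let $T_I=\{x+iy\colon x\in I,\ h(x)-|I|<y<h(x)\}$ and
\[
  e_I=\iint_{T_I}|F'(x+iy)-m(x)|^2\,dx\,dy+\int_I(m')^2dx .
\]
The sets $T_I$ are disjoint, so Proposition~\ref{P2} gives
\begin{equation}\label{sum}
  \sum_{I\cap(s,t)\ne\emptyset}e_I\lesssim E(s-2,t+2).
\end{equation}
The next proposition takes the place of the fattening estimate of \cite{RoW}.
It says that the cost of closing a gap is already present in $e_I$.

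\begin{prop}\label{P3}
Every gap satisfies $|I|^2\lesssim e_I$ and $\int_Ig^2dx\lesssim|I|\,e_I$.
\end{prop}

\begin{proof}
Let $I=(a,b)$ and $m_I=m(a)$. Since $|m-m_I|^2\le|I|\int_I(m')^2$ on $I$, we
have $\iint_{T_I}|F'-m_I|^2\lesssim e_I$. By symmetry, assume that $h$ has
slope $M$ on the left half of $I$. Let $p=a+ih(a)\in\partial\Omega$ and
$\nu=1+iM/2$, and consider the segment
\[
  z(r)=p+r\nu,\qquad\varepsilon R\le r\le R=\frac{|I|}{4(1+M)},
\]
where $\varepsilon\in(0,1/2)$ will depend only on $M$. Suppose that
$|F'-m_I|\le M/(10|\nu|)$ on this segment. Then $|F'|\le2$ there, and
$\frac d{dr}V(z(r))=\Im(\nu F')\ge M/4$. Since $V(z(R))<\pi/2$, it follows
from (\ref{koebe}) that
\[
  \frac{MR}8\le\frac\pi2-V(z(\varepsilon R))\le8|\nu|\varepsilon R .
\]
This is false for small $\varepsilon$. So $|F'-m_I|>M/(10|\nu|)$ at some point
of the segment. A disc about that point, of radius comparable to $|I|$, lies
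in $T_I$. The mean value inequality on this disc gives $|I|^2\lesssim e_I$.

On $T_I$, (\ref{koebe}) gives $\pi/2-V\lesssim|I||F'|$. Hence, for
$x+iy\in T_I$,
\[
  g(x)\lesssim|I||F'(x+iy)|+\int_{h(x)-|I|}^{h(x)}|F'(x+i\eta)|\,d\eta .
\]
Average over $y$, square, and integrate over $I$. The result is
\[
  \int_Ig^2dx\lesssim|I|\iint_{T_I}|F'|^2\lesssim|I|(|I|^2+e_I)\lesssim|I|\,e_I .
  \qedhere
\]
\end{proof}

\begin{prop}\label{P4}
Let $\Delta=U(t)-U(s)$. Then
\begin{align}
  \pi\Delta&\ge\pi^2\int_s^t\frac{dx}\theta+E(s,t)-\pi\int_s^t(g_++g_-)\,dx-o(1),
  \label{lower}\\
  \pi\Delta&\le\pi^2\int_s^t\frac{dx}\theta+C\,W(s,t+1)+o(1).\label{upper}
\end{align}
\end{prop}

\begin{proof}
By Proposition~\ref{P1}, there is $\delta=o(1)$ such that
$|U(x+iy)-U(x)|\le\delta$ on $\overline{D(s,t)}$. As $U$ increases along the
real axis,
\begin{equation}\label{area}
  \iint_{D(s,t)}|F'|^2=\operatorname{area}F(D(s,t))\le\pi(\Delta+2\delta).
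\end{equation}
On the vertical segment of $D$ over $x$, the Cauchy--Schwarz inequality and
$\theta\ge2$ give
\[
  \int V_y^2\,dy\ge\frac{(\pi-g_+-g_-)^2}\theta\ge\frac{\pi^2}\theta-\pi(g_++g_-).
\]
This proves (\ref{lower}).

For (\ref{upper}) we may assume that $\Delta>2\delta$. Let $\lambda$ be the
extremal distance between the vertical sides of the quadrilateral $D(s,t)$. In
the metric $|F'||dz|$, curves joining these sides have length at least
$\Delta-2\delta$. By (\ref{area}),
\[
  \lambda\ge\frac{(\Delta-2\delta)^2}{\pi(\Delta+2\delta)}\ge\frac{\Delta-6\delta}\pi .
\]
The extremal distance between the other two sides is $1/\lambda$. So if $v$ is
a Lipschitz function equal to $0$ on the lower envelope and to $\pi$ on the
upper one, then
\begin{equation}\label{test}
  \pi^2\lambda\le\iint_{D(s,t)}|\nabla v|^2
  =\pi^2\int_s^t\frac{dx}\theta
  +\iint_{D(s,t)}\Big(v_x^2+\Big(v_y-\frac\pi\theta\Big)^2\Big).
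\end{equation}
The equality holds because $v_y$ has mean $\pi/\theta$ on each vertical
segment.

To construct $v$, put $H_\pm(x,r)=\int_0^1h_\pm(x+ru)\,du$ for $0\le r\le1$,
and let $N(x)=\sum_\pm\int_0^1|\nabla H_\pm(x,r)|^2dr$. We have
\begin{align*}
  \partial_xH_\pm&=\frac{h_\pm(x+r)-h_\pm(x)}r,\\
  |\partial_rH_\pm|^2&\le\frac1{r^3}\int_0^r|h_\pm(x+r)-h_\pm(x+r-u)|^2du,
\end{align*}
and therefore $\int_s^tN\,dx\le2W(s,t+1)$. Define on $\overline D$
\[
  P=H_+\Big(x,\frac{h_+(x)-y}4\Big),\quad
  Q=H_-\Big(x,\frac{h_-(x)+y}4\Big),\quad
  v=\pi\,\frac{y+Q}{P+Q}.
\]
Then $P$ and $Q$ are Lipschitz with values in $[1,2]$, and $v$ has the
required boundary values. On the vertical segment over $x$,
\[
  \int(|\nabla P|^2+|\nabla Q|^2)\,dy\lesssim N(x),\qquad
  |P+Q-\theta|^2\lesssim N(x).
\]
Also $|v_x|+|v_y-\pi/(P+Q)|\lesssim|\nabla P|+|\nabla Q|$. So the last
integral in (\ref{test}) is $\lesssim W(s,t+1)$.
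\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Dominated convergence gives $W(s,s+1)\to0$, and (\ref{lower}) gives
$E(s,s+1)\to0$. Thus moving $s$ and $t$ by bounded amounts changes $W(s,t)$
and $E(s,t)$ by $o(1)$.

We first bound $W$ by $E$. On the upper half of $D$, consider
\[
  w(x,y)=y+\frac{\pi/2-V(x+iy)}{m(x)} .
\]
Its gradient satisfies $|\nabla w|\lesssim|F'-m|+|m'|$, and its values on the
envelope are $k=h+g/m$. We need the trace inequality
\begin{equation}\label{trace}
  \int_s^t\int_0^1\frac{|k(x+u)-k(x)|^2}{u^2}\,du\,dx
  \lesssim\iint_{D(s,t+1)\cap\bbH}|\nabla w|^2 .
\end{equation}
To see it, join the two points of the envelope by going down a distance $u$,
across parallel to the envelope, and up again. Use Hardy's inequality for the
vertical pieces and the Cauchy--Schwarz inequality for the middle one. By
Proposition~\ref{P2}, the right side of (\ref{trace}) is
$\lesssim E(s-1,t+2)$.

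Let $\ell(x)$ be the length of the gap containing $x$, with $\ell=0$ at
contact points. The sums below run over the gaps that meet $(s,t+1)$. The
pairs $(x,u)$ with $u\le\max(\ell(x),\ell(x+u))$ have measure at most
$2\sum|I|^2$, and the integrand of $W$ is at most $M^2$. For all other pairs
we use
\[
  |h(x+u)-h(x)|\lesssim|k(x+u)-k(x)|+g(x)+g(x+u).
\]
Since $\int_{|I|}^\infty u^{-2}du=|I|^{-1}$, the terms involving $g$
contribute $\lesssim\sum|I|^{-1}\int_Ig^2$. Now (\ref{trace}),
Proposition~\ref{P3} and (\ref{sum}), for both envelopes, give
$W(s,t)\lesssim E(s-2,t+3)$. This is the first inequality in (\ref{comp}).

Next, Proposition~\ref{P3} shows that for every $\varepsilon>0$,
\[
  \int_Ig\,dx\lesssim|I|\,e_I^{1/2}\le\varepsilon^{-1}|I|^2+\varepsilon e_I .
\]
Sum over the gaps of both envelopes, using (\ref{gaps}) and (\ref{sum}). With
$\varepsilon$ small we obtain
\[
  \pi\int_s^t(g_++g_-)\,dx\le C\,W(s,t)+\tfrac12E(s,t)+o(1).
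\]
Proposition~\ref{P4} then reads
\[
  \tfrac12E(s,t)-C\,W(s,t)-o(1)\le\pi\Delta-\pi^2\int_s^t\frac{dx}\theta
  \le C\,W(s,t)+o(1).
\]
This gives (\ref{dist}) and the second inequality in (\ref{comp}).
\end{proof}

It remains to find reasons for $E$ to be finite. Stretching provides one,
because it weights the two parts of the Dirichlet integral differently.

\begin{prop}\label{P5}
If $\tau>1$ and both $\Omega$ and $\Omega_\tau$ have angular derivatives, then
$E(s,\infty)<\infty$.
\end{prop}

\begin{proof}
Here constants may depend on $\tau$. Let $F_\tau=U_\tau+iV_\tau$ be a
conformal map for $\Omega_\tau$, and let $L(x+iy)=x/\tau+iy$. The map
$\Psi=F\circ L\circ F_\tau^{-1}$ is a $\tau$-quasiconformal self-map of $S$.
It extends to a homeomorphism of the closed strip that fixes $+\infty$. We
choose $F_\tau$ so that $\Psi$ fixes $-\infty$ as well. Then $\Psi$ preserves
each edge of $S$. Moreover, $\Re\Psi$ varies by at most a constant on every
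vertical segment. After exponentiating and reflecting, this is the standard
bound on the distortion of circles by quasiconformal maps of the plane
\cite{LV}.

Let $R=\{\zeta\in S\colon U_\tau(\tau s)<\Re\zeta<U_\tau(\tau t)\}$ and
$X=F^{-1}(\Psi(R))$. The images under $\Psi$ of the vertical sides of $R$ pass
through $F(s)$ and $F(t)$. With Proposition~\ref{P1}, this gives
\[
  \iint_X|F'|^2\le\pi(U(t)-U(s))+C,\qquad X\supset D(s+C,t-C).
\]
Along each vertical segment of $R$, the function $\Im\Psi$ runs from $-\pi/2$
to $\pi/2$. By the Cauchy--Schwarz inequality and conformal invariance,
\begin{align*}
  \pi\big(U_\tau(\tau t)-U_\tau(\tau s)\big)
  &\le\iint_R|\nabla\Im\Psi|^2=\iint_X\big(\tau^{-1}V_x^2+\tau V_y^2\big)\\
  &=\tau\iint_X|F'|^2-(\tau-\tau^{-1})\iint_XV_x^2 .
\end{align*}
Therefore
\[
  (1-\tau^{-2})\,E(s+C,t-C)
  \le\pi\Big(U(t)-U(s)-\frac{U_\tau(\tau t)-U_\tau(\tau s)}\tau\Big)+C .
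\]
By hypothesis, the right side stays bounded as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The envelopes of $\Omega_\tau$ with slope $M/\tau$ are $h_\pm(x/\tau)$. By the
triangle inequality, the finiteness of $W(0,\infty)$ is unaffected if the
range $0<u<1$ is replaced by $0<u<\tau$. So $\Omega$ satisfies (G) with slope
$M$ if and only if $\Omega_\tau$ satisfies (G) with slope $M/\tau$.
Theorem~\ref{T4} is available for every slope.

If (G) holds, then (\ref{dist}) shows that $U(t)-t$ satisfies the Cauchy
criterion. Hence $\Omega$ has an angular derivative, and the same argument
applies to every $\Omega_\tau$.

Suppose now that $\Omega_\sigma$ and $\Omega_\tau$ have angular derivatives,
where $\sigma<\tau$. By the first paragraph we may assume that $\sigma=1$.
Then $\Omega$ is a strip domain, and Proposition~\ref{P5} and (\ref{comp})
give $W(0,\infty)<\infty$. Since $U(t)-t$ converges, (\ref{dist}) shows that
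the integral in (G) converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Sufficiency is part of Theorem~\ref{T1}. For necessity, let $\Omega$ have an
angular derivative, and let $\gamma_x$ be the cross-section of length
$\Theta(x)$. We claim that $F(\gamma_x)$ joins the two edges of $S$, and that
$U-U(x)\to0$ uniformly on $\gamma_x$.

By Proposition~\ref{P1}, we need only consider the part of $\gamma_x$ above
the upper envelope, and likewise the part below the lower one. The upper part
is empty unless $x$ lies in a gap $I$. In that case the arc of the envelope
over $I$ is a crosscut of $\Omega$. Its image has small diameter and has both
ends on the upper edge of $S$, so it cuts off a region of small diameter. The
set $F(D)$ is unbounded, so it lies outside this region. The upper part of
$\gamma_x$ starts on the other side of the crosscut and never meets it again,
so its image lies inside the region. This proves the claim.

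Consequently $\int_{\gamma_x}V_y^2\,dy\ge\pi^2/\Theta(x)$. Comparing areas as
in (\ref{area}), now on the union of the $\gamma_x$, we get
\[
  E(s,t)+\pi^2\int_s^t\Big(\frac1\Theta-\frac1\pi\Big)dx
  \le\pi\big(U(t)-t\big)-\pi\big(U(s)-s\big)+o(1).
\]
The right side is bounded as $t\to\infty$. Under the hypothesis of (a), it
follows that $E(s,\infty)<\infty$. Then (G) follows from Theorem~\ref{T4}, as
in the preceding proof.

In (b), the cross-sections of the two domains correspond to disjoint arcs of
the circle of radius $e^x$. Thus $\Theta_1+\Theta_2\le2\pi$, and so
$1/\Theta_1+1/\Theta_2\ge2/\pi$. Adding the two inequalities above shows that
$E(s,\infty)$ is finite for both domains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Constants may now depend on $A$ and $c$. We translate both
$\Omega=\Omega(A,c)$ and $S$ by $i\pi/2$, so that $S=\{0<\Im z<\pi\}$. Clearly
$\Omega$ is a strip domain, and $B(x)$ is comparable to $1/x$ for large $x$.
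Put $\kappa=\hcap(A)$ and $G_n(z)=n+r_ng_A((z-n)/r_n)$. The Laurent series of
$g_A$ has real coefficients and converges for $|z|>1$. Hence, for
$|z-n|\ge2r_n$,
\begin{gather*}
  G_n(z)-z=\frac{\kappa r_n^2}{z-n}+O\Big(\frac{r_n^3}{|z-n|^2}\Big),\\
  \Im(G_n(z)-z)=O\Big(\frac{r_n^2\,\Im z}{|z-n|^2}\Big).
\end{gather*}
The function
\[
  \Psi(z)=z+\sum_{n\ge1}(G_n(z)-z)
\]
is therefore holomorphic in $\Omega$, with bounded imaginary part. Moreover,
$\Psi(z)-z\to0$ as $\Re z\to+\infty$ with $\Im z\ge1$.

We compute the boundary values of $\Im\Psi$ for large $x=\Re z$. On the lower
boundary they vanish, except on the hulls. On $k+r_kA$ we have $\Im G_k=0$,
and the other terms contribute $O(r_k\sum_{n\ne k}r_n^2(k-n)^{-2})$. So
$\Im\Psi=O(x^{-3/2})$ on the lower boundary. On the upper boundary,
\[
  \Im\Psi=\pi+(c-\kappa)B(x)+O(x^{-3/2}).
\]

For large $n$, the cross-sections at $x=n+\frac12$ lie in $\overline D$.
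Applying Proposition~\ref{P1} to them shows that $\Re F(z)/\Re z\to1$
uniformly in $\Omega$ as $\Re z\to+\infty$. Let
$\varphi(\zeta)=\Psi(F^{-1}(\zeta))-\zeta$. Then $\Im\varphi$ is bounded and
harmonic in $S$. Denote its values on the upper and lower edges by $b_+(\xi)$
and $b_-(\xi)$. For large $\xi$,
\[
  b_+(\xi)-b_-(\xi)=(c-\kappa)\beta(\xi)+O(\xi^{-3/2}),
\]
where $\beta(\xi)$ is positive and comparable to $1/\xi$. The Poisson formula
for $S$ and the Cauchy--Riemann equations give
\[
  \frac d{d\xi}\Re\varphi\Big(\xi+\frac{i\pi}2\Big)
  =\frac1{2\pi}\int_{-\infty}^\infty
  \frac{b_+(\xi')-b_-(\xi')}{\cosh^2(\xi-\xi')}\,d\xi' .
\]
So $\Re\varphi$ converges along the middle line if $c=\kappa$, and tends to
$\pm\infty$ otherwise. On that line $\varphi(\zeta)-(F^{-1}(\zeta)-\zeta)\to0$.
By Ostrowski's theorem, $\Omega$ has an angular derivative exactly when
$c=\kappa$.

Finally, if $A$ is a vertical slit, then the lower envelope has a gap of
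length comparable to $r_n$ next to each slit $n+r_nA$ with $n$ large. Since
$\sum r_n^2=\infty$, (\ref{gaps}) gives $W(0,\infty)=\infty$.
\end{proof}

\end{document}
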